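\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\R{\mathbb R}
\def\Lp{\Lambda^p_u(w)}
\def\Lw{\Lambda^{p,\infty}_u(w)}

\begin{document}

\title[Weak-type and Boyd theorems]{Short proofs of the weak-type and Boyd theorems for weighted Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agora, Antezana, Carro and Soria proved that, for $p>1$, the weak and strong boundedness of the Hardy-Littlewood maximal operator on $\Lp$ are equivalent. We derive this from one inclusion between level sets and an absorption argument. We also give a direct proof of their Boyd theorem for the Hilbert transform, which extends it from $p>1$ to all $p>0$.
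\end{abstract}

\maketitle

\section{Introduction and motivation}

On a rearrangement invariant Banach function space $X$ over $\R$, the Boyd indices $\alpha_X$ and $\beta_X$ govern the Hardy-Littlewood maximal operator and the Hilbert transform,
$$
Mf(x)=\sup_{I\ni x}\frac1{|I|}\int_I|f(y)|\,dy,\qquad
Hf(x)=\frac1\pi\lim_{\varepsilon\to0^+}\int_{|x-y|>\varepsilon}\frac{f(y)}{x-y}\,dy.
$$
Here and below, $I$ denotes a bounded interval. By the Lorentz-Shimogaki theorem, $M$ is bounded on $X$ exactly when $\alpha_X<1$. By Boyd's theorem, $H$ is bounded exactly when, in addition, $\beta_X>0$ (see \cite[Chapter 3]{bs}).

The first result was carried beyond rearrangement invariant spaces by Lerner and P\'erez \cite{lp}, and the second was studied for weighted Lorentz spaces by Agora, Antezana, Carro and Soria \cite{aacs}. To define these spaces, let $u$ and $w$ be positive, locally integrable functions on $\R$ and $[0,\infty)$, and put
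$$
u(E)=\int_Eu,\qquad W(r)=\int_0^rw,\qquad \nu(E)=W(u(E)).
$$
For $0<p<\infty$, the spaces $\Lp$ and $\Lw$ are given by the finiteness of
$$
\|f\|_{\Lp}^p=\int_0^\infty p\la^{p-1}\nu(\{|f|>\la\})\,d\la,\qquad
\|f\|_{\Lw}^p=\sup_{\la>0}\la^p\nu(\{|f|>\la\}).
$$
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, sets and levels involved. As in \cite{aacs}, we assume throughout that $w\in\Delta_2$, that is, $W(2r)\le DW(r)$ for some $D\ge2$. With $\gamma=\log_2D$, this gives
\begin{equation}\label{delta}
\nu(A\cup B)\le D\big(\nu(A)+\nu(B)\big),\qquad W(sr)\le Ds^\gamma W(r)\quad(s\ge1).
\end{equation}

For $t>1$, let
$$
\overline W_u(t)=\sup\bigg\{\frac{\nu(\bigcup_jI_j)}{\nu(\bigcup_jS_j)}:\ S_j\subset I_j,\ |I_j|<t|S_j|\text{ for all }j\bigg\},
$$
where $(I_j)$ runs over finite families of disjoint intervals and the $S_j$ are measurable. Carro, Raposo and Soria characterized the strong boundedness of $M$ in terms of this function.

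\begin{theorem}[{\cite[Theorem 3.3.5]{crs}}]\label{CRS}
Let $0<p<\infty$. Then $M$ is bounded on $\Lp$ if and only if
\begin{equation}\label{geo}
\overline W_u(t)\lesssim t^q\quad\text{for some $q\in(0,p)$ and all $t>1$.}
\end{equation}
\end{theorem}

They left open the weak-type problem for $p>1$. It was solved in \cite{aacs}, where the answer turned out to be \eqref{geo} again, and the Boyd theorem for $p>1$ was deduced from it. A shorter proof, valid in $\R^d$, was later given by Agora, Antezana and Carro \cite{aac}.

Both proofs have three stages. A test function attached to a set first gives an estimate of the form $\overline W_u(t)\lesssim t^p(1+\log t)^{1-p}$. The logarithm is then improved to a power, by the submultiplicativity of $\overline W_u$ in \cite{aacs} and by \cite[Theorems 3.3.3 and 3.3.5]{crs} in \cite{aac}. Finally, Theorem~\ref{CRS} leads from sets back to functions.

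This note has two aims.

\medskip\noindent
(i) We prove the weak-type theorem \cite[Theorem 5.1]{aacs} by going directly from the weak to the strong inequality (Theorem~\ref{main}). We work with an arbitrary function from the start, and the logarithm serves only to make a constant small. The second and third stages disappear, and \eqref{geo} comes out of the same computation. The only outside tool is the Calder\'on-Zygmund decomposition.

\medskip\noindent
(ii) We prove the Boyd theorem for $\Lp$ (Theorem~\ref{boyd}). The proof in \cite{aacs} relies on the characterization of the weak-type boundedness of $H$ in \cite{acs}. We replace this by two short arguments with analytic functions, which work for every $p>0$. For $p\le1$, the necessity of \eqref{geo} was not obtained in \cite{aacs}.

\medskip
Section 2 reproves the sufficiency in Theorem~\ref{CRS}, so that the proof of Theorem~\ref{main} is complete in all directions. The necessity in Theorem~\ref{CRS} is quoted only once, for the case $p\le1$ of the Boyd theorem.

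\section{The Lorentz-Shimogaki theorem for $\Lp$}

The upper Boyd index of $\Lp$ is \cite{lp,aacs}
$$
\alpha_{\Lp}=\lim_{t\to\infty}\frac{\log\overline W_u(t)}{p\log t}.
$$
We do not need the existence of the limit, which may be read as an upper limit. Since $\overline W_u$ is increasing, $\alpha_{\Lp}<1$ is a restatement of \eqref{geo}. Thus Theorem~\ref{CRS} is the Lorentz-Shimogaki theorem for these spaces.

By monotone convergence, it suffices to prove norm inequalities for $M$ when $f\ge0$ is bounded and has compact support. In that case the sets $\{Mf>\la\}$, $\la>0$, are bounded, and they are empty for large $\la$.

\begin{proposition}[\cite{crs}]\label{suff}
If $0<p<\infty$ and \eqref{geo} holds, then $M$ is bounded on $\Lp$.
\end{proposition}

\begin{proof}
A compact subset of $\{M\chi_E>1/t\}$ is covered by finitely many open intervals with $|I|<t|E\cap I|$, and a minimal subcover splits into two disjoint families. Hence
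\begin{equation}\label{restr}
\nu(\{M\chi_E>1/t\})\lesssim t^q\nu(E),\qquad t>1.
\end{equation}
Fix $a>1$ with $a^{1+q}<2^{p-q}$. For $f$ as above and $k\ge0$, put $E_k=\{f>2^k\la\}$ and $A_k=\{M\chi_{E_k}>(2a)^{-k-1}\}$. Since $f\le\la+\sum_k2^{k+1}\la\chi_{E_k}$, we have $Mf\le a\la/(a-1)$ outside $A=\bigcup_kA_k$. With $b=a^{1/\gamma}$, some $k$ satisfies $u(A_k)\ge(1-1/b)b^{-k}u(A)$, and for this $k$ we get $\nu(A)\lesssim a^k\nu(A_k)$ from \eqref{delta}. So, by \eqref{restr},
$$
\nu(\{Mf>a\la/(a-1)\})\lesssim\sum_{k\ge0}a^k(2a)^{kq}\nu(\{f>2^k\la\}).
$$
Integrating against $\la^{p-1}d\la$ gives the result, since $\sum_k(a^{1+q}2^{q-p})^k<\infty$.
\end{proof}

\section{Weak and strong boundedness of the maximal operator}

\begin{theorem}\label{main}
For $p>1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M:\Lp\longrightarrow\Lw$ is bounded;
\item[(ii)] $M:\Lp\longrightarrow\Lp$ is bounded;
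\item[(iii)] condition \eqref{geo} holds.
\end{enumerate}
\end{theorem}

As in \cite{aacs,aac}, which credit the idea to Neugebauer \cite{n}, the starting point is that averaging a maximal function gains a logarithm. We obtain this gain from Stein's reverse weak-type inequality \cite{st}, and use it in the manner of the good-$\la$ inequalities of Burkholder and Gundy \cite{bg}.

\begin{lemma}\label{key}
Let $0\le f\in L^1(\R)$, $\la>0$, $N>1$, and $g=\int_\la^{N\la}\chi_{\{Mf>t\}}\,dt$. Then
$$
\{Mf>\la\}\subset\Big\{M\chi_{\{f>\la/4\}}\ge\frac1{4N}\Big\}\cup\Big\{Mg\ge\frac{\la\log N}4\Big\}.
$$
\end{lemma}

\begin{proof}
Let $Mf(x)>\la$. Enlarging an interval on which the average of $f$ exceeds $\la$, we find $I\ni x$ with $\int_If=\la|I|$. If $x$ is not in the first set on the right, then $|I\cap\{f>\la/4\}|<|I|/(4N)$, and so
$$
\int_{I\cap\{f\le N\la\}}f\le\frac\la4|I|+N\la\frac{|I|}{4N}=\frac\la2|I|.
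$$
For $\la<t<N\la$, the Calder\'on-Zygmund decomposition of $I$ at height $t$ gives disjoint intervals $I_k\subset I$ with $t|I_k|<\int_{I_k}f\le2t|I_k|$, outside which $f\le t$ almost everywhere in $I$. They lie in $\{Mf>t\}$, and hence
$$
\frac\la2|I|\le\int_{I\cap\{f>t\}}f\le2t\sum_k|I_k|\le2t\,|I\cap\{Mf>t\}|.
$$
Dividing by $2t$ and integrating in $t$, we get $\int_Ig\ge\frac14\la|I|\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{suff} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Assume (i). Let $f\ge0$ be bounded with compact support, and put $\varphi(t)=\nu(\{Mf>t\})$. The function in Lemma~\ref{key} is $g=\min\{(Mf-\la)_+,(N-1)\la\}$, so
$$
\|g\|_{\Lp}^p=p\int_\la^{N\la}(t-\la)^{p-1}\varphi(t)\,dt\le p\int_\la^{N\la}t^{p-1}\varphi(t)\,dt.
$$
Applying (i) to the two sets in the lemma, we obtain
\begin{equation}\label{good}
\varphi(\la)\le CN^p\nu(\{f>\la/4\})+\frac C{(\la\log N)^p}\int_\la^{N\la}t^{p-1}\varphi(t)\,dt,
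\end{equation}
with $C$ independent of $f$, $\la$ and $N$.

For $0<q\le p$ and $\varepsilon>0$, the integral $J=\int_\varepsilon^\infty\la^{q-1}\varphi(\la)\,d\la$ is finite. Integrate \eqref{good} against $\la^{q-1}d\la$ over $(\varepsilon,\infty)$. Since $\int_{t/N}^t\la^{q-p-1}d\la\le t^{q-p}N^{p-q}\log N$, Fubini's theorem gives
$$
J\le\frac{4^qCN^p}q\,\|f\|_{\Lambda^q_u(w)}^q+CN^{p-q}(\log N)^{1-p}J.
$$
As $p>1$, we can fix $N$ with $C(\log N)^{1-p}\le1/4$. If $N^{p-q}\le2$, the last term is at most $J/2$. Absorbing it and letting $\varepsilon\to0$, we conclude that
$$
\|Mf\|_{\Lambda^q_u(w)}\lesssim\|f\|_{\Lambda^q_u(w)}\qquad\text{for $q=p$ and for all $q<p$ close to $p$.}
$$
The case $q=p$ is (ii). For (iii), take such a $q<p$ and $f=\chi_{\bigcup S_j}$, with $S_j\subset I_j$ and $|I_j|<t|S_j|$. Then $Mf>1/t$ on $\bigcup I_j$, and therefore $t^{-q}\nu(\bigcup I_j)\lesssim\nu(\bigcup S_j)$.
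\end{proof}

\begin{remark}
In $\R^d$, Lemma~\ref{key} holds for cubes with $2^{-d-1}\la\log N$ in place of $\frac14\la\log N$. The proof that (i) implies (ii) and (iii) is then unchanged, and it does not require the cubes to be disjoint. This recovers the new implications of \cite[Theorem 1.2]{aac}.
\end{remark}

\section{The Boyd theorem for $\Lp$}

As in \cite{aacs}, the boundedness of $H$ on $\Lp$ includes the existence of $Hf$ almost everywhere for each $f\in\Lp$.

\begin{definition}[\cite{aacs}]
For $0<t\le1$, let $\underline W_u(t)$ be the supremum of $\nu(\bigcup_jS_j)/\nu(\bigcup_jI_j)$ over finite families of disjoint intervals $I_j$ and measurable sets $S_j\subset I_j$ with $|S_j|<t|I_j|$. The lower Boyd index is
$$
\beta_{\Lp}=\lim_{t\to0^+}\frac{\log\underline W_u(t)}{p\log t}.
$$
\end{definition}

This limit may be read as a lower limit. The condition $\beta_{\Lp}>0$ says that $\underline W_u(t)\lesssim t^\sigma$ for some $\sigma>0$.

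\begin{theorem}\label{boyd}
Let $0<p<\infty$. Then $H$ is bounded on $\Lp$ if and only if $\alpha_{\Lp}<1$ and $\beta_{\Lp}>0$.
\end{theorem}

Recall that $w\in B^*_\infty$ means $\int_0^rW(s)\,ds/s\lesssim W(r)$. We use the following classical facts.

\medskip\noindent
(A) \cite[Section 7.3]{gr} A weight $u$ is in $A_\infty$ if and only if there are $\delta,\kappa\in(0,1)$ such that $S\subset I$ and $|S|\le\delta|I|$ imply $u(S)\le\kappa u(I)$. In that case there are $\rho,\eta>0$ with
$$
\Big(\frac{|S|}{|I|}\Big)^\rho\lesssim\frac{u(S)}{u(I)}\lesssim\Big(\frac{|S|}{|I|}\Big)^\eta,\qquad S\subset I.
$$

\noindent
(B) \cite{cf}, \cite[Theorem 7.4.3]{gr} Let $H^*$ be the maximal truncated Hilbert transform. If $u\in A_\infty$, there is $\tau>0$ such that, for bounded $f$ with compact support, $\la>0$ and all small $\kappa>0$,
$$
u(\{H^*f>3\la,\ Mf\le\kappa\la\})\lesssim\kappa^\tau u(\{H^*f>\la\}).
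$$

\noindent
(C) \cite[Chapters II and III]{ga} The Hardy space $\mathcal H^2$ of the upper half-plane consists of the Poisson integrals $F(x+iy)=P_y*(f+iHf)(x)$ with $f\in L^2(\R)$ real. The boundary values satisfy $H(\operatorname{Im}F)=-\operatorname{Re}F$, and $|F(x+iy)|^\delta\le P_y*|F|^\delta(x)$ for every $\delta>0$.

\medskip
The first lemma is essentially known \cite{acs,aacs}; we include its proof.

\begin{lemma}\label{lower}
The following are equivalent:
\begin{enumerate}
\item[(a)] for each $\varepsilon>0$ there is $\delta>0$ such that $\nu(S)\le\varepsilon\nu(I)$ whenever $S\subset I$ and $|S|\le\delta|I|$;
\item[(b)] $u\in A_\infty$ and $w\in B_\infty^*$;
\item[(c)] $\beta_{\Lp}>0$.
\end{enumerate}
They imply that, for some $\theta>0$,
\begin{equation}\label{decay}
W(tr)\lesssim t^\theta W(r),\qquad 0<t\le1,\quad r>0.
\end{equation}
\end{lemma}

\begin{proof}
Assume (a). Since $u(S)\ge u(I)/2$ forces $\nu(S)\ge\nu(I)/D$, (A) shows that $u\in A_\infty$. In particular $u(\R)=\infty$, so each $r>0$ equals $u(I)$ for some $I$. If $I$ is cut into $m$ equal intervals, one of them has $u$-measure at least $r/m$. Hence, for a large $m$ independent of $r$, (a) gives $W(r/m)\le W(r)/2$. Iteration yields \eqref{decay}, and so $w\in B^*_\infty$.

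Assume (b). Then $W(r/m)\log m\le\int_{r/m}^rW(s)\,ds/s\lesssim W(r)$, and \eqref{decay} follows in the same way. Together with (A), this gives $\underline W_u(t)\lesssim t^{\eta\theta}$, which is (c). Finally, (c) implies (a) by taking a single interval.
\end{proof}

\begin{lemma}\label{log}
If $H$ is bounded on $\Lp$, $S\subset I$ and $t=|I|/|S|\in(1,\infty)$, then $\nu(S)\lesssim(\log t)^{-p}\nu(I)$.
\end{lemma}

\begin{proof}
Let $F\in\mathcal H^2$ have boundary values $\chi_S+iH\chi_S$. Since $\operatorname{Re}F\ge0$, the function $G=\log(1+tF)$ is analytic and $|G|\le t|F|$, so $G\in\mathcal H^2$. Let $g$ be the boundary function of $\operatorname{Im}G$. By (C),
$$
|Hg|=\log|1+tF|\ge\log t\quad\text{a.e. on }S,\qquad\text{while}\qquad|g|\le\min\{\pi/2,\,t|H\chi_S|\}.
$$
At distance $d>0$ from $I$ we have $t|H\chi_S|\le|I|/(\pi d)$ and $|H\chi_I|\ge|I|/(\pi(d+|I|))$. Hence $|g|\lesssim\chi_I+|H\chi_I|$, and two applications of the hypothesis give
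$$
\nu(S)^{1/p}\log t\le\|Hg\|_{\Lp}\lesssim\|g\|_{\Lp}\lesssim\nu(I)^{1/p}.\qedhere
$$
\end{proof}

To pass from $H$ to $M$ we use the subharmonicity of $|F|^\delta$, the classical device of Hardy space theory. For Banach lattices, results of this kind were obtained by Rutsky \cite{r1,r2}, who also exploits the boundedness of $M$ on a power of the lattice. The sufficiency is the usual argument of Coifman and Fefferman \cite{cf}.

\begin{proof}[Proof of Theorem \ref{boyd}]
Suppose that $H$ is bounded. By Lemmas~\ref{log} and~\ref{lower}, $\beta_{\Lp}>0$ and $u\in A_\infty$. By (A) and \eqref{delta}, $\overline W_u(t)\lesssim t^{\rho\gamma}$. So Proposition~\ref{suff} shows that $M$ is bounded on $\Lambda^{p/\delta}_u(w)$ for a small $\delta>0$.

Let $f\ge0$ be bounded with compact support, and let $F\in\mathcal H^2$ have boundary values $f+iHf$. If $x\in I$ and $y=|I|$, then by (C)
$$
\frac1{|I|}\int_If\le2\pi P_y*f(x)\le2\pi|F(x+iy)|\le2\pi\big(M(|F|^\delta)(x)\big)^{1/\delta}.
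$$
Therefore
$$
\|Mf\|_{\Lp}\lesssim\|M(|F|^\delta)\|_{\Lambda^{p/\delta}_u(w)}^{1/\delta}\lesssim\|f+iHf\|_{\Lp}\lesssim\|f\|_{\Lp}.
$$
Thus $M$ is bounded on $\Lp$. This gives $\alpha_{\Lp}<1$, by Theorem~\ref{main} if $p>1$ and by Theorem~\ref{CRS} if $p\le1$.

Conversely, let $\alpha_{\Lp}<1$ and $\beta_{\Lp}>0$. Then $M$ is bounded by Proposition~\ref{suff}, and Lemma~\ref{lower} gives $u\in A_\infty$ and \eqref{decay}. For bounded $f$ with compact support, (B) yields
$$
\nu(\{H^*f>3\la\})\le D\,\nu(\{Mf>\kappa\la\})+C\kappa^{\tau\theta}\nu(\{H^*f>\la\}).
$$
Integrate against $\la^{p-1}d\la$ over $(0,R)$. The integrals are finite, because $H^*f\lesssim Mf$ outside a bounded interval. For small $\kappa$ the last term can be absorbed, and letting $R\to\infty$ gives $\|H^*f\|_{\Lp}\lesssim\|f\|_{\Lp}$.

For a general $f\in\Lp$, put $f_n=f\chi_{\{|x|\le n,\,|f|\le n\}}$. On $(-1,0)$ we have
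$$
\frac1\pi\int_0^\infty\frac{|f_n(y)|}{1+y}\,dy\le H^*(|f_n|\chi_{(0,\infty)}),
$$
so these integrals are bounded in $n$. The negative half-line is symmetric, and hence $f/(1+|\cdot|)\in L^1(\R)$. It follows that $Hf$ exists almost everywhere and $|Hf|\le\liminf_nH^*f_n$. Fatou's lemma finishes the proof.
\end{proof}

Combining Theorem~\ref{boyd} with Lemma~\ref{lower}, we obtain the geometric characterization of \cite{aacs}, now for all exponents.

\begin{corollary}
Let $0<p<\infty$. Then $H$ is bounded on $\Lp$ if and only if $u\in A_\infty$, $w\in B^*_\infty$ and \eqref{geo} holds. In that case $M$ is also bounded on $\Lp$.
\end{corollary}

\end{document}
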